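\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Remark}{Remark}
\newcommand{\dd}{\mathbf d}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathbf e}
\newcommand{\hh}{\mathbf h}
\newcommand{\WW}{\mathbf W}
\newcommand{\YY}{\mathbf Y}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Mlin}{M^\star_{\mathrm{lin}}}
\newcommand{\Mfix}{M^\star_{\mathrm{fix}}}
\allowdisplaybreaks

\title{Secure Coded Caching With Any Number of Users: Exact Segments and the Linear Tradeoff to Within One File}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In secure coded caching, each of $K$ users must recover one of $N$ files and learn nothing about the others. The optimal memory-rate tradeoff was recently found for three users. We treat an arbitrary number of users. For all $N$, $K$ and every rate, we determine the minimum cache size of linear schemes to within one file. The converse needs only that decoding be linear in the broadcast. For two files we give a new scheme, which is exactly optimal at every rate among schemes with demand-independent linear decoders. With no restriction on the scheme, we determine the whole tradeoff for two files and four users, the small-rate segment for all $N$ and $K$, and the small-buffer segment for $N>\binom K2$. For $N>(K-1)(K-2)$ we also determine the whole unrestricted tradeoff within a factor of two.
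\end{abstract}

\section{Introduction}
Coded caching \cite{MAN} lets a server with $N$ files serve $K$ users at once by exploiting what they stored before making their requests. Its central question is the tradeoff between the cache size $M$ and the worst-case delivery rate $R$. Ravindrakumar \emph{et al.} \cite{RPKP} added the requirement that a user learn nothing about the files it did not request. They gave a scheme whose rate is within a factor of 16 of the optimum when $N\ge K$.

Three papers of Fang, Liu and Kang are closest to this one. In \cite{FLK1} they found both end-points of the tradeoff for all $N,K$, and the segment $1\le M\le K/(K-1)$ for $N=2$. In \cite{FLK2} they secret-shared differences of files to achieve
\begin{equation}\label{eq:known}
(M,R)=\Big(1+\frac{(N-1)t}{K-t},\ \frac K{t+1}\Big),\qquad t=0,\dots,K-1,
\end{equation}
even when the demands must be kept private. For that stronger model they also proved a factor of $9/2$ and exact segments next to the end-points. Those converses use the independence of every broadcast from the library, which file security alone does not imply. In \cite{FLK3} they determined the tradeoff under file security for $K=3$ and every $N$.

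This paper concerns arbitrary $K$ and makes the following contributions.

\noindent
1) On the achievability side, we show that for two files the pairs
\begin{equation}\label{eq:new}
(M,R)=\Big(\frac{K-1}{K-1-t},\ \frac{K-1}{t+1}\Big),\qquad t=0,\dots,K-2,
\end{equation}
are achievable. These are the pairs \eqref{eq:known} for $K-1$ users, so one user is served at no cost. The two extreme pairs are the end-points in \cite{FLK1}. All the others improve on the known schemes.

\noindent
2) On the converse side, we show that no scheme with linear decoding saves more than one file of memory over \eqref{eq:known} and memory sharing. The proof adds delivery signals taken from independent copies of the system. We also prove three bounds that hold for all schemes.

\noindent
3) Together these results give the linear tradeoff to within one file, and the unrestricted tradeoff exactly for $(N,K)=(2,4)$. They also give its small-rate segment for all $N,K$, and its small-buffer segment when $N=2$ or $N>\binom K2$. We do not determine the intermediate segments for unrestricted schemes. There we prove a factor of two for large libraries.

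Section \ref{sec:model} gives the model and Section \ref{sec:main} states the results. Sections \ref{sec:ach} and \ref{sec:conv} contain the schemes and the converses, and Section \ref{sec:end} lists what remains open.

\section{System Model}\label{sec:model}
\textit{Notation}: We write $[n]=\{1,\dots,n\}$, $[a:b]=\{a,\dots,b\}$ and $\YY_{\mathcal A}=(Y_i)_{i\in\mathcal A}$. The $k$-th unit vector is $\ee_k$. Files are indexed by $\mathbb Z_N=\{0,\dots,N-1\}$. Entropies are normalized so that one file has entropy $1$.

We use the model of \cite{RPKP,FLK1}, with $N,K\ge2$. The files $\WW=(W_0,\dots,W_{N-1})$ are independent and uniform on $\mathbb F_q^F$. The server has randomness $S$ independent of $\WW$. In the placement phase, user $k$ stores a function $Z_k\in\mathbb F_q^{\lfloor MF\rfloor}$ of $(\WW,S)$. In the delivery phase, a demand $\dd\in\mathbb Z_N^K$ is announced, and the server broadcasts a function $X_\dd\in\mathbb F_q^{\lfloor RF\rfloor}$ of $(\WW,S)$. Every $k$ and $\dd$ must satisfy the correctness and security conditions
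\begin{equation}\label{eq:cond}
H(W_{d_k}\mid Z_k,X_\dd)=0,\qquad
I\big(\WW_{\mathbb Z_N\setminus\{d_k\}};Z_k,X_\dd\big)=0 .
\end{equation}
A pair $(M,R)$ is \emph{achievable} if it is a limit of pairs for which such a scheme exists, for some $q$ and $F$. Let $M^\star(R)$ be the least $M$ such that $(M,R)$ is achievable. It suffices to consider $1\le R\le K$, since $M,R\ge1$ always and $(1,K)$ is achievable.

A scheme has \emph{linear decoding} if there are matrices $\mathbf D_{k,\dd}$ and arbitrary functions $g_{k,\dd}$ with
\begin{equation}\label{eq:lin}
W_{d_k}=\mathbf D_{k,\dd}X_\dd+g_{k,\dd}(Z_k).
\end{equation}
Placement and delivery may still be nonlinear. Every scheme in which $Z_k$ and $X_\dd$ are linear in a uniform $(\WW,S)$ has linear decoding. The decoding is \emph{fixed} if $\mathbf D_{k,\dd}$ does not depend on $\dd$. Restricting the definition of $M^\star$ to these two classes gives $\Mlin$ and $\Mfix$, and $M^\star\le\Mlin\le\Mfix$.

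Finally, let $\mu_K$ be the piecewise linear function on $[1,K]$ with corners
\[
\mu_K\Big(\frac K{t+1}\Big)=\frac t{K-t},\qquad t=0,\dots,K-1 .
\]
Memory sharing between the pairs \eqref{eq:known} uses memory $1+(N-1)\mu_K(R)$. If $n,m\ge1$ and $n+m=K$, then
\begin{equation}\label{eq:piece}
\binom{n+1}2(R-1)+\binom{m+1}2\mu_K(R)=nm
\qquad\text{for }\ \frac K{n+1}\le R\le\frac Kn,
\end{equation}
as one checks at the two ends of the interval.

\section{Main Result}\label{sec:main}
The first two theorems describe whole curves under linear decoding. Part (c) of Theorem 2 and Theorems 3--5 hold for all schemes.

{\it Theorem 1 (the linear tradeoff to within one file):}
For all $N,K\ge2$ and $1\le R\le K$,
\[
(N-1)\mu_K(R)\ \le\ \Mlin(R)\ \le\ 1+(N-1)\mu_K(R).
\]

\begin{IEEEproof}
The upper bound is due to \cite{FLK2}, and Section \ref{sec:diff} gives a linear form of that scheme. For the lower bound we add broadcasts from independent copies of the system. Each sum gives new files to $m$ users, while its entropy for the other users stays at most $R-1$. See Section \ref{sec:c1}.
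\end{IEEEproof}

\begin{Remark}
Theorem 1 gives $\Mlin(R)/N\to\mu_K(R)$ as $N\to\infty$, for every $K$ and $R$. It allows coding across files in the caches and decoders that change with the demand. By Theorem 3, the lower bound is attained at $R=1$ and the upper bound at $R=K/(K-1)$.
\end{Remark}

{\it Theorem 2 (two files):}
Let $N=2$ and $K\ge3$.
\begin{itemize}
\item[(a)] The pairs \eqref{eq:new} are achievable with fixed linear decoding.
\item[(b)] $\Mfix(R)=1+\mu_{K-1}(R)$ for all $1\le R\le K-1$.
\item[(c)] $M^\star(R)=1+\mu_{K-1}(R)$ for $R\in\big[1,\frac{K-1}{K-2}\big]\cup\big[\frac{K-1}2,K-1\big]$.
\end{itemize}

\begin{IEEEproof}
In the scheme, one random object serves both as the shares of $W_1-W_0$ and as the delivery key. See Section \ref{sec:two} for the scheme and Section \ref{sec:c2} for the converses.
\end{IEEEproof}

\begin{Remark}
For $K=4$ the two intervals in (c) cover $[1,3]$. Hence the optimal rate for two files and four users, over all schemes, is
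\[
\max\{6-3M,\ 2-M/3,\ 1\},\qquad M\ge1 .
\]
At $M=3/2$ this is $3/2$, while the schemes of \cite{FLK1,FLK2} give $11/6$. In general, the pair \eqref{eq:new} with $1\le t\le K-3$ saves $1/\binom{K-t}2$ of a file over those schemes. Part (c) also extends the optimal segment of \cite[Theorem 4]{FLK1} from $M\le\frac K{K-1}$ to $M\le\frac{K-1}{K-2}$.
\end{Remark}

{\it Theorem 3 (optimal tradeoff for small rate):}
For all $N,K\ge2$, every achievable pair satisfies
\begin{equation}\label{eq:last}
M+\Big[(N-1)\binom K2-(K-1)\Big](R-1)\ \ge\ (N-1)(K-1).
\end{equation}
Equality holds for $M=M^\star(R)$ when $1\le R\le K/(K-1)$.

\begin{IEEEproof}
The boundary line joins the end-point $((N-1)(K-1),1)$ of \cite{FLK1} to the pair \eqref{eq:known} with $t=K-2$. Section \ref{sec:diff} achieves both. The converse is in Section \ref{sec:c3}.
\end{IEEEproof}

{\it Theorem 4 (optimal tradeoff for small buffer):}
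If $K\ge3$ and $N>\binom K2$, every achievable pair satisfies
\begin{equation}\label{eq:first}
R+\binom K2\frac{M-1}{N-1}\ \ge\ K .
\end{equation}
Equality holds for $M=M^\star(R)$ when $K/2\le R\le K$.

\begin{IEEEproof}
The boundary line joins the pairs \eqref{eq:known} with $t=0$ and $t=1$. The converse is in Section \ref{sec:c4}.
\end{IEEEproof}

\begin{Remark}
For $K=3$, Theorems 3 and 4 are the two bounds by which \cite{FLK3} settles $N\ge4$. Some condition on $N$ is needed in Theorem 4, since \cite{FLK3} achieves $(3/2,2)$ for $N=K=3$. For $K=4$ and $N\ge7$, only the rates $4/3<R<2$ remain open.
\end{Remark}

{\it Theorem 5 (the unrestricted tradeoff within a factor of two):}
If $K\ge3$ and $N>(K-1)(K-2)$, then for $1\le R\le K$,
\[
\tfrac12(N-1)\mu_K(R)\ \le\ M^\star(R)-1\ \le\ (N-1)\mu_K(R).
\]

\begin{IEEEproof}
The upper bound is that of Theorem 1. The lower bound is proved in Section \ref{sec:c5}.
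\end{IEEEproof}

\begin{Remark}
By \eqref{eq:piece}, $R\mu_K(R)$ is nonincreasing. So for these $N$ the rate of \eqref{eq:known} with memory sharing is also at most twice the optimal rate. The factor in \cite{RPKP} is 16.
\end{Remark}

\section{Achievability Proofs}\label{sec:ach}
Fix a prime $q\ge K$. Running schemes on disjoint parts of the files with independent randomness preserves \eqref{eq:cond} and fixed linear decoding. It is therefore enough to achieve the corners.

Let $\Lambda^s$ be the $s$-th exterior power of $\mathbb F_q^K$. Its coordinates are indexed by the $s$-subsets of users, like the packets in \cite{MAN}. Let $\partial_k:\Lambda^s\to\Lambda^{s-1}$ be contraction with the $k$-th coordinate functional. Up to sign, $\partial_kx$ lists the $\binom{K-1}{s-1}$ coordinates of $x$ whose index contains $k$. For $\mathbf v\in\mathbb F_q^K$,
\begin{equation}\label{eq:rules}
\partial_k(\mathbf v\wedge x)=v_kx-\mathbf v\wedge\partial_kx,\qquad
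\partial_j\partial_k=-\partial_k\partial_j,\qquad \partial_k^2=0 .
\end{equation}
Put $\partial=\sum_k\partial_k$, and let $\mathcal U\subset\mathbb F_q^K$ consist of the vectors with coordinate sum zero. The kernel of $\partial$ in $\Lambda^s$ is $\Lambda^s\mathcal U=\partial\Lambda^{s+1}$, of dimension $\binom{K-1}s$.

\subsection{Achievability proof of Theorem 2}\label{sec:two}
Let $\hh=(1,\dots,1,1-K)\in\mathcal U$. For $\mathcal A\subseteq[K]$, let $\hh_{\mathcal A}=\sum_{k\in\mathcal A}h_k\ee_k$ and $c_{\mathcal A}=\sum_{k\in\mathcal A}h_k$. Since $q\ge K$, we have $c_{\mathcal A}\ne0$ unless $\mathcal A$ is empty or equals $[K]$. In this subsection $\mathcal A$ is the set of users that request $W_1$.

\subsubsection{Motivating example $K=4$ and $M=R=3/2$}
Take $q=5$, so that $\hh=(1,1,1,2)$. Identify $\Lambda^2$ with the skew-symmetric $4\times4$ matrices, with $\mathbf u\wedge\mathbf v=\mathbf u\mathbf v^T-\mathbf v\mathbf u^T$. A file is a matrix $\hh\wedge\mathbf w$ with $\mathbf w\in\mathcal U$, and so has two symbols. The server draws a skew-symmetric $P$ uniformly, subject to the sum $\Delta$ of its rows satisfying $\hh\wedge\Delta=W_0-W_1$. User $k$ stores row $k$ of $P$, which has three symbols. The broadcast is
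\[
X_\dd=W_0+c_{\mathcal A}P-\hh_{\mathcal A}\wedge\Delta .
\]
Its rows sum to zero, so three symbols describe it.

User $k$ knows $\Delta_k=-\sum_jP_{kj}$. From row $k$ of $X_\dd$ it therefore obtains row $k$ of $W_0$ minus $d_kh_k\Delta$. The exterior product of $\hh$ with this vector is $h_kW_0-d_kh_k(W_0-W_1)=h_kW_{d_k}$. Security follows from the general proof.

\subsubsection{General scheme}
Fix $t\in[0:K-2]$. Files are elements of $\mathcal W=\hh\wedge\Lambda^t\mathcal U$, which has dimension $\binom{K-2}t$. The linear map
\[
\Phi(P)=\partial(\hh\wedge P)=-\hh\wedge\partial P
\]
sends $\Lambda^{t+1}$ onto $\mathcal W$. The server draws $P$ uniformly subject to $\Phi(P)=W_1-W_0$, and sets
\begin{equation}\label{eq:scheme}
Z_k=\partial_kP,\qquad X_\dd=W_0+\partial(\hh_{\mathcal A}\wedge P).
\end{equation}
A cache has $\binom{K-1}t$ symbols. The broadcast lies in $\Lambda^{t+1}\mathcal U$, so it has $\binom{K-1}{t+1}$ symbols. Dividing by $\binom{K-2}t$ gives \eqref{eq:new}. Correctness and security are proved in Appendix \ref{app:schemes}.

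\subsection{Achievability proof of Theorems 1, 3, 4 and 5}\label{sec:diff}
The pairs in this subsection are those of \cite{FLK1,FLK2}. We restate the construction to show that it has fixed linear decoding over a common field.

Fix $t\in[0:K-1]$ and let $\mathbf 1=\sum_k\ee_k$. Files are elements of $\mathbf 1\wedge\Lambda^t$, which has dimension $\binom{K-1}t$. Put $T_0=0$. For each $a\ne0$, independently draw $T_a\in\Lambda^t$ uniformly subject to $\mathbf 1\wedge T_a=W_a-W_0$. Draw an independent uniform key $P\in\Lambda^{t+1}$, and set
\begin{equation}\label{eq:diff}
Z_k=\big(\partial_kP,\ (\partial_kT_a)_{a\ne0}\big),\qquad
X_\dd=W_0+P+\sum_{j=1}^K\ee_j\wedge T_{d_j}.
\end{equation}
Counting symbols gives \eqref{eq:known}. Appendix \ref{app:schemes} proves correctness and security. It also shows that $P$ can be omitted when $t=K-1$, which gives the pair $((N-1)(K-1),1)$.

\section{Converse Proofs}\label{sec:conv}
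We use two lemmas, both proved in Appendix \ref{app:lemmas}. The first collects standard consequences of \eqref{eq:cond}; see also \cite{FLK1,FLK3}.

\textit{Lemma 1 (properties of a single delivery):}
For every user $k$ and demand $\dd$:
\begin{itemize}
\item[(a)] the files other than $W_{d_k}$ are jointly independent of $(Z_k,X_\dd,W_{d_k})$;
\item[(b)] $Z_k$ is independent of each file, and $H(X_\dd\mid Z_k,W_{d_k})\le R-1$;
\item[(c)] if $\dd$ is not constant, then $H(Z_k\mid X_\dd,W_{d_k})\le H(Z_k)-1\le M-1$ and $I(Z_k;X_\dd\mid W_{d_k})\ge1$.
\end{itemize}

The second lemma abstracts the argument behind \cite[Theorem 4]{YMA}, which concerns caching without security and conditions on growing sets of files. We need to condition on an arbitrary increasing sequence of variables.

\textit{Lemma 2 (staircase inequality):}
Let $n,m\ge1$. Let $G_0,\dots,G_m$ be random variables such that $G_{l-1}$ is a function of $G_l$ for each $l\in[m]$. Let $Y_1,\dots,Y_n$ and $C_1,\dots,C_{n+m}$ be functions of $G_m$. Then
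\begin{equation}\label{eq:stair}
\sum_{i=1}^n\sum_{l=1}^m I(\YY_{[i:n]};G_l\mid G_{l-1},C_{i+l})
\le\sum_{k=1}^nH(\YY_{[k:n]}\mid G_0,C_k)+\sum_{k=1}^mH(C_k\mid G_{k-1}).
\end{equation}

If a variable $U$ is determined by $G_l$, and also by $(Y_i,G_{l-1},C_{i+l})$, then the $(i,l)$ term on the left is at least $H(U\mid G_{l-1},C_{i+l})$. Throughout, $X_\circ$ denotes the broadcast for the demand $(0,\dots,0,1)$.

\subsection{Converse proof of Theorem 1}\label{sec:c1}
Take a scheme satisfying \eqref{eq:lin}, and let $n+m=K$ with $n,m\ge1$. Given $Z_k$, the file $W_{d_k}$ is uniform by Lemma 1(b). Hence each $\mathbf D_{k,\dd}$ has rank $F$, and its kernel has dimension at most $(R-1)F$.

For every $l\in[m]$ and $\bb\in\mathbb Z_N^K$, take an independent copy of $(\WW,S)$. Mark its files, caches and broadcasts with the superscript $(l,\bb)$. Define the following variables.
\begin{itemize}
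\item $G_0$ consists of the broadcasts $X_\bb^{(l,\bb)}$, one from each copy.
\item $G_l$ consists of $G_0$ and the entire copies $(l',\bb)$ with $l'\le l$.
\item $C_k$ consists of the caches of user $k$ in all copies.
\item $Y_i$ consists of the $Q=N^K(N-1)$ sums
\[
Y_{i,\dd,s}=\sum_{l=1}^mX_\dd^{(l,\,\dd-s\ee_{i+l})},\qquad
\dd\in\mathbb Z_N^K,\quad s\in\mathbb Z_N\setminus\{0\}.
\]
\end{itemize}
All terms of one sum answer the same demand $\dd$, so they have the same decoding matrix. Thus
\begin{equation}\label{eq:sum}
\mathbf D_{k,\dd}Y_{i,\dd,s}+\sum_{l=1}^mg_{k,\dd}\big(Z_k^{(l,\,\dd-s\ee_{i+l})}\big)
=\sum_{l=1}^mW_{d_k}^{(l,\,\dd-s\ee_{i+l})}.
\end{equation}
By correctness, $(G_0,C_k)$ determines $W_{b_k}^{(l,\bb)}$ for all $(l,\bb)$. When $i+l\ne k$, the $k$-th coordinate of $\dd-s\ee_{i+l}$ is $d_k$. So $(G_0,C_k)$ determines every term on the right of \eqref{eq:sum} with $i+l\ne k$. We now bound the three sums in \eqref{eq:stair}.

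First let $k=i+l$. By \eqref{eq:sum} with $\dd=\bb+s\ee_k$, the triple $(Y_i,G_0,C_k)$ determines $W_{b_k+s}^{(l,\bb)}$ for all $\bb$ and all $s\ne0$. These $Q$ files are functions of $G_l$. From copy $(l,\bb)$, the pair $(G_{l-1},C_k)$ contains only the cache of user $k$ and the broadcast for $\bb$. By security and the independence of the copies, the $Q$ files are independent of this pair. Hence each of the $nm$ terms on the left of \eqref{eq:stair} is at least $Q$.

Next let $k\le i$. By \eqref{eq:sum}, $Y_{i,\dd,s}$ lies in a coset of $\ker\mathbf D_{k,\dd}$ that is determined by $(G_0,C_k)$. Therefore
\[
H(\YY_{[k:n]}\mid G_0,C_k)\le(n-k+1)Q(R-1).
\]

Finally, $H(C_k\mid G_{k-1})\le(m-k+1)N^KM$ for $k\le m$, because $G_{k-1}$ contains all copies with $l<k$. Substituting in \eqref{eq:stair} and dividing by $Q$ gives
\[
nm\le\binom{n+1}2(R-1)+\binom{m+1}2\frac M{N-1}.
\]
Choose $n$ with $K/(n+1)\le R\le K/n$. Then \eqref{eq:piece} gives $M\ge(N-1)\mu_K(R)$.

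\subsection{Converse proof of Theorem 2}\label{sec:c2}
For part (b), let $n+m=K-1$ with $n,m\ge1$, and take $m$ independent copies, marked $(l)$. Let $G_0=(W_0^{(l)},X_\circ^{(l)})_{l\in[m]}$, let $G_l$ add the first $l$ copies, and let $C_k=(Z_k^{(l)})_{l\in[m]}$. Since the decoders are fixed, we may add broadcasts for different demands:
\[
Y_i=\sum_{l=1}^mX_{\ee_{i+l}}^{(l)}.
\]
As in \eqref{eq:sum}, $H(Y_i\mid G_0,C_k)\le R-1$ for $k\le i$, and $(Y_i,G_0,C_{i+l})$ determines $W_1^{(l)}$. Every user $k\le K-1$ requests $W_0$ in $X_\circ$. So Lemma 1(a) gives $H(W_1^{(l)}\mid G_{l-1},C_{i+l})=1$, and Lemma 1(c) gives $H(C_k\mid G_{k-1})\le(m-k+1)(M-1)$. By Lemma 2,
\[
nm\le\binom{n+1}2(R-1)+\binom{m+1}2(M-1).
\]
By \eqref{eq:piece} for $K-1$ users, this gives $M\ge1+\mu_{K-1}(R)$.

For part (c), the boundary line of \eqref{eq:last} with $N=2$ passes through the pairs \eqref{eq:new} with $t=K-2$ and $t=K-3$. This settles the first interval. The pairs with $t=0$ and $t=1$ give equality in
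\begin{equation}\label{eq:old}
R+\binom{K-1}2(M-1)\ge K-1 .
\end{equation}
This is the bound of \cite[Theorem 4]{FLK1}, stated there for $M\le K/(K-1)$. We check that it holds for every $M$.

For $j\in[K-1]$, let $X_j$ be the broadcast when users $1,\dots,j$ request $W_0$ and the others request $W_1$. Put $\nu_j=H(Z_1\mid X_j,W_0)$. By Lemma 1, $\nu_j=H(Z_1\mid X_j,\WW)\le H(Z_1)-1$. By Lemma 1 again, and because user $j+1$ decodes $W_1$,
\[
H(\ZZ_{[j]}\mid X_j,W_0)\le\nu_j+(j-1)(M-1),\qquad
H(\ZZ_{[j+1]}\mid X_j,W_0)\ge1+\nu_j .
\]
Hence $H(Z_{j+1}\mid\ZZ_{[j]},W_0)\ge1-(j-1)(M-1)$. Summing over $j\in[K-2]$, and then using the first inequality with $j=K-1$, we get
\[
H(Z_1)+K-2-\binom{K-2}2(M-1)\le H(\ZZ_{[K-1]}\mid W_0)\le R+H(Z_1)-1+(K-2)(M-1).
\]
This is \eqref{eq:old}.

\subsection{Converse proof of Theorem 3}\label{sec:c3}
As in the three-user proof of \cite{FLK3}, we keep certain conditional entropies on both sides so that they cancel. By Lemma 1,
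\[
\rho(\dd,k):=H(X_\dd\mid Z_k,W_{d_k})=H(X_\dd\mid Z_k,\WW)\le R-1 .
\]
Call $(\dd,k)$ \emph{isolated} if all users other than $k$ request one common file, different from $W_{d_k}$. Relabel users and files so that $((0,1,\dots,1),1)$ minimizes $\rho$ among isolated pairs.

Let $n=K-1$. Let $\dd^{i,a}$ be the demand in which users $1,\dots,i$ request $W_0$ and the others request $W_a$. Put $\rho_i=\rho(\dd^{i,1},i)$ for $i\in[n]$, and $\rho_K=\rho(\dd^{n,1},K)$. The pair $(\dd^{n,1},K)$ is isolated, so $\rho_K\ge\rho_1$.

Apply Lemma 2 with $m=1$, $G_0=W_0$, $G_1=(\WW,S)$, $C_k=Z_k$ and $Y_i=(X_{\dd^{i,a}})_{a\ne0}$. It gives
\[
\sum_{i=1}^nH(\YY_{[i:n]}\mid W_0,Z_{i+1})\le\sum_{k=1}^nH(\YY_{[k:n]}\mid W_0,Z_k)+M .
\]
User $i+1$ decodes $W_1,\dots,W_{N-1}$ from $Y_i$, and $\YY_{[i:n]}$ contains the broadcast that defines $\rho_{i+1}$. So the $i$-th term on the left equals
\[
N-1+H(\YY_{[i:n]}\mid\WW,Z_{i+1})\ \ge\ N-1+\rho_{i+1}.
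\]
User $k$ requests $W_0$ in all $(n-k+1)(N-1)$ broadcasts of $\YY_{[k:n]}$. So the $k$-th term on the right is at most
\[
\rho_k+\big[(n-k+1)(N-1)-1\big](R-1).
\]
On summing, $\rho_2,\dots,\rho_n$ cancel. Since $\rho_K\ge\rho_1$, we obtain \eqref{eq:last}.

\subsection{Converse proof of Theorem 4}\label{sec:c4}
We condition on the observation of one user, as in \cite{FLK2,FLK3}. We then average over users and files, as in the proof of \cite[Theorem 2]{YMA}. User $K$ needs separate treatment, because it requests a different file in $X_\circ$.

Run all relabelings of the scheme on disjoint parts of the files, with independent randomness \cite{Tian,FLK3}. This preserves $(M,R)$, and makes joint entropies of files and caches invariant under permutations of users and of files. Define
\[
\lambda=I(W_1;Z_1,Z_2\mid W_0),\qquad
\kappa=I(Z_1;Z_2\mid W_0),\qquad x_1=\min\{\lambda,\kappa\}.
\]
Let $A=(Z_1,X_\circ,W_0)$ and $B=(A,W_1)$. Given $A$, the files $W_1,\dots,W_{N-1}$ are independent and uniform, by Lemma 1(a).

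\subsubsection{Cache bounds}
Let $1<k<K$. Then $H(Z_k\mid A)\le M-1$ by Lemma 1(c). For $a\ne0$,
\[
I(Z_k;W_a\mid A)=1-H(W_a\mid A,Z_k)\ge1-H(W_a\mid Z_1,Z_k,W_0)=\lambda .
\]
Thus $H(Z_k\mid B)\le M-1-\lambda$. Summing over the conditionally independent files also gives $(N-1)\lambda\le M-1$. User $K$ decodes $W_1$ from $X_\circ$, so $H(Z_K\mid B)=H(Z_K\mid A)-1\le M-\kappa-1$. In all,
\begin{equation}\label{eq:cache}
(N-1)x_1\le M-1,\qquad H(Z_k\mid B)\le M-1-x_1\quad\text{for }k\in[2:K].
\end{equation}

\subsubsection{Rate bound}
Let $k_1,\dots,k_{K-1}$ be an ordering of $[2:K]$, and let $a_2,\dots,a_{K-1}$ be distinct elements of $[2:N-1]$. Let $X$ be the broadcast for the following nonconstant demand. User 1 requests $W_0$, and user $k_p$ requests $W_{a_p}$ for $p\ge2$. User $k_1$ requests $W_1$ if $x_1=\lambda$, and $W_0$ otherwise. Then
\begin{equation}\label{eq:start}
R-1\ge H(X\mid Z_1,W_0)\ge1-x_1+H(X\mid B,Z_{k_1}).
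\end{equation}
In the first case this follows from $H(X\mid Z_1,Z_{k_1},W_0)=1-\lambda+H(X\mid Z_1,Z_{k_1},W_0,W_1)$. In the second it follows from $I(X;Z_{k_1}\mid Z_1,W_0)\ge I(X;Z_{k_1}\mid W_0)-\kappa\ge1-\kappa$, where we used Lemma 1(c). Adding the remaining caches one at a time and decoding gives
\begin{equation}\label{eq:chain}
H(X\mid B,Z_{k_1})\ge\sum_{p=2}^{K-1}H(W_{a_p}\mid B,Z_{k_1},\dots,Z_{k_p},W_{a_2},\dots,W_{a_{p-1}}).
\end{equation}
Let $f(p,j)$ be the average of $\frac1pH(\ZZ_{\mathcal T}\mid B,\WW_{\mathcal J})$ over all $p$-subsets $\mathcal T\subseteq[2:K]$ and $j$-subsets $\mathcal J\subseteq[2:N-1]$. Put $x_p=f(p,p-2)-f(p,p-1)$ for $p\in[2:K-1]$. Averaged over all choices of users and files, the $p$-th term of \eqref{eq:chain} is $1-px_p$. With \eqref{eq:start}, this gives
\begin{equation}\label{eq:rate}
R\ge K-\sum_{p=1}^{K-1}p\,x_p .
\end{equation}

\subsubsection{Combining the bounds}
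Given $B$ and $p-2$ further files, $N-p$ independent files remain. Hence $(N-p)x_p\le f(p,p-2)$ for $p\ge2$. Han's inequality \cite{Han} says that the average entropy per variable of a $p$-subset is nonincreasing in $p$. Thus $f(p+1,p-1)\le f(p,p-1)=f(p,p-2)-x_p$ for $2\le p\le K-2$. By \eqref{eq:cache}, $f(2,0)\le M-1-x_1$. Together with the first part of \eqref{eq:cache}, these give
\begin{equation}\label{eq:lp}
(N-p)x_p+\sum_{j<p}x_j\le M-1,\qquad p\in[K-1].
\end{equation}
Let $c=\frac{M-1}{N-1}$ and $s_p=pc-\sum_{j\le p}x_j$, so that $s_0=0$. Then \eqref{eq:lp} reads $(N-p-1)s_{p-1}\le(N-p)s_p$. So $s_p/(N-p-1)$ is nonnegative and nondecreasing for $p\le K-1$, and
\[
\sum_{p=1}^{K-2}s_p\le s_{K-1}\sum_{p=1}^{K-2}\frac{N-p-1}{N-K}
=s_{K-1}\bigg(K-2+\frac{\binom{K-1}2}{N-K}\bigg)\le(K-1)s_{K-1}.
\]
The last step uses $N-K\ge\binom{K-1}2$, which is the hypothesis $N>\binom K2$. Consequently
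\[
\sum_{p=1}^{K-1}p\,x_p=\binom K2c-(K-1)s_{K-1}+\sum_{p=1}^{K-2}s_p\le\binom K2c,
\]
and \eqref{eq:rate} gives \eqref{eq:first}.

\subsection{Converse proof of Theorem 5}\label{sec:c5}
For $1\le R\le K/(K-1)$, Theorem 3 and \eqref{eq:piece} give $M^\star(R)=(N-1)\mu_K(R)+(K-1)(R-1)$. The claimed bound holds at both ends of this interval, since $(N-1)(K-1)\ge2$. By linearity it holds throughout.

For larger $R$, choose $n,m$ as in \eqref{eq:piece}, so that $m\ge2$. Let $\alpha=\lfloor(N-1)/m\rfloor$. The hypothesis gives $\alpha\ge m-1$, and hence $(m+1)\alpha\ge N-1$. Let $Y_i$ consist of $\alpha$ broadcasts, indexed by $a\in[\alpha]$. In broadcast $a$, user $i+l$ requests file $(l-1)\alpha+a$ for each $l\in[m]$, and all other users request $W_0$. Apply Lemma 2 with
\[
C_k=Z_k,\qquad G_l=(X_\circ,\WW_{[0:l\alpha]})\ \text{ for }0\le l<m,\qquad G_m=(\WW,S).
\]
User $i+l$ decodes the $\alpha$ files $(l-1)\alpha+1,\dots,l\alpha$ from $Y_i$. It requests none of them in $X_\circ$, because $i+l=K$ forces $l=m\ge2$. By Lemma 1(a), each term on the left of \eqref{eq:stair} is at least $\alpha$. Bounding the right side by Lemma 1(b) and (c) gives
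\[
nm\alpha\le\binom{n+1}2\alpha(R-1)+m(M-1).
\]
By \eqref{eq:piece}, $M-1\ge\frac12(m+1)\alpha\,\mu_K(R)\ge\frac12(N-1)\mu_K(R)$.

\section{Conclusion}\label{sec:end}
For any number of users, we determined the tradeoff of linear secure coded caching to within one file of memory. We also found its small-rate segment for all schemes, and its small-buffer segment when $N=2$ or $N>\binom K2$. A new scheme for two files completes the case of four users.

Two questions remain open. The first is whether $M^\star(R)=1+(N-1)\mu_K(R)$ for $K/(K-1)<R<K/2$ and all large $N$. Theorem 1 shows that saving more than one file there would require nonlinear decoding. The second is whether Theorem 2(b) extends to all schemes when $K\ge5$.

\appendices

\section{Proof of correctness and security for the schemes in Section \ref{sec:ach}}\label{app:schemes}
In both schemes, the files and random elements together are uniform on a vector space, and $Z_k$ and $X_\dd$ are linear on that space. Suppose that every change of the unrequested files is realized by a translation that fixes $(Z_k,X_\dd)$. Then the conditional law of $(Z_k,X_\dd)$ does not depend on those files, which is the security condition. We write $\delta$ for the change under a translation.

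\subsection{The scheme \eqref{eq:scheme}}
Every $\omega\in\mathcal W$ satisfies $\partial\omega=0$ and $\hh\wedge\omega=0$. By \eqref{eq:rules}, it follows that $\hh\wedge\partial_k\omega=h_k\omega$. The $k$-th coordinate of $\hh_{\mathcal A}$ is $d_kh_k$, so
\[
\partial_kX_\dd=\partial_kW_0-d_kh_k\,\partial P+\partial(\hh_{\mathcal A}\wedge Z_k).
\]
Since $-\hh\wedge\partial P=W_1-W_0$, we obtain
\[
h_kW_{d_k}=\hh\wedge\partial_kX_\dd-\hh\wedge\partial(\hh_{\mathcal A}\wedge Z_k).
\]
As $h_k\ne0$, this is fixed linear decoding.

For security, let $\mathcal E=\{j:d_j\ne d_k\}$. Put $\mathbf v=\hh_{\mathcal E}/c_{\mathcal E}$ if $\mathcal E$ is nonempty, and otherwise put $\mathbf v=\ee_j$ for some $j\ne k$. In both cases $v_k=0$, the coordinates of $\mathbf v$ sum to $1$, and $\hh_{\mathcal E}\wedge\mathbf v=0$. Given $\omega\in\mathcal W$, let $\tau=h_k^{-1}\partial_k\omega$. Then $\hh\wedge\tau=\omega$ and $\partial_k\tau=\partial\tau=0$. Translate by
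\[
\delta P=\mathbf v\wedge\tau,\qquad \delta W_0=d_k\omega,\qquad \delta W_1=(d_k-1)\omega .
\]
We have $\partial\,\delta P=\tau$, so $\Phi(\delta P)=-\omega=\delta W_1-\delta W_0$, and the constraint on $P$ is preserved. Also $\delta Z_k=\partial_k\delta P=0$. The vector $\hh_{\mathcal A}$ equals $\hh_{\mathcal E}$ if $d_k=0$, and $\hh-\hh_{\mathcal E}$ if $d_k=1$. Hence $\delta X_\dd=d_k\omega+d_k\Phi(\delta P)=0$. The unrequested file changes by $\pm\omega$, which is arbitrary.

\subsection{The scheme \eqref{eq:diff}}
Here every $\omega$ in the file space satisfies $\mathbf 1\wedge\partial_k\omega=\omega$. By \eqref{eq:rules},
\[
\mathbf 1\wedge\partial_kX_\dd=W_{d_k}+\mathbf 1\wedge\Big(\partial_kP-\sum_j\ee_j\wedge\partial_kT_{d_j}\Big).
\]
The last term is a function of $Z_k$, so this is fixed linear decoding.

Given changes $\delta W_a=\omega_a$ with $\omega_{d_k}=0$, put $\tau_a=\partial_k\omega_a$ and
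\[
\delta T_a=\tau_a-\tau_0,\qquad \delta P=-\sum_j\ee_j\wedge\tau_{d_j}.
\]
Then $\mathbf 1\wedge\delta T_a=\omega_a-\omega_0$, as required. Moreover $\partial_k\delta T_a=0$, $\partial_k\delta P=-\tau_{d_k}=0$ and $\delta X_\dd=\omega_0-\mathbf 1\wedge\tau_0=0$. This proves security. If $t=K-1$, then $\partial_k$ is injective on $\Lambda^K$, so $\delta P=0$. In that case the proof also applies with $P$ set to zero.

\section{Proofs of Lemmas 1 and 2}\label{app:lemmas}
\subsection{Proof of Lemma 1}
Part (a) is the security condition, because $W_{d_k}$ is a function of $(Z_k,X_\dd)$. Security under a demand with $d_k\ne a$ shows that $Z_k$ is independent of $W_a$. Hence $R\ge H(X_\dd\mid Z_k)=1+H(X_\dd\mid Z_k,W_{d_k})$, which proves (b).

If $\dd$ is not constant, some user does not request $W_{d_k}$, so $X_\dd$ is independent of $W_{d_k}$. Hence $H(Z_k)\ge H(Z_k\mid X_\dd)=1+H(Z_k\mid X_\dd,W_{d_k})$. Together with $H(Z_k\mid W_{d_k})=H(Z_k)$, this proves (c).

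\subsection{Proof of Lemma 2}
Let $J_k(i,l)=I(\YY_{[i:n]};C_k\mid G_l)$. This is nonincreasing in $i$ and vanishes for $l=m$. The $(i,l)$ term on the left of \eqref{eq:stair} equals
\[
H(\YY_{[i:n]}\mid G_{l-1})-H(\YY_{[i:n]}\mid G_l)+J_{i+l}(i,l)-J_{i+l}(i,l-1).
\]
So the left side is $\sum_{i=1}^nH(\YY_{[i:n]}\mid G_0)+\sum_{k=1}^{n+m}\Sigma_k$, where
\[
\Sigma_k=\sum_{l=l_0}^{l_1}\big[J_k(k-l,l)-J_k(k-l,l-1)\big],\qquad
l_0=\max\{1,k-n\},\quad l_1=\min\{m,k-1\}.
\]
Write $\chi(\cdot)$ for the indicator of a condition. We claim that
\begin{equation}\label{eq:claim}
\Sigma_k\le\chi(k\le m)\,H(C_k\mid G_{k-1})-\chi(k\le n)\,J_k(k,0).
\end{equation}
For $k=1$ the sum is empty, and the claim is $J_1(1,0)\le H(C_1\mid G_0)$. For $k\ge2$, apply $J_k(k-l,l)\le J_k(k-l-1,l)$ to consecutive terms. This gives
\[
\Sigma_k\le J_k(k-l_1,l_1)-J_k(k-l_0,l_0-1).
\]
The first term vanishes if $k>m$, and is at most $H(C_k\mid G_{k-1})$ if $k\le m$. The subtracted term is nonnegative, and for $k\le n$ it equals $J_k(k-1,0)\ge J_k(k,0)$. This proves \eqref{eq:claim}. Summing over $k$ and using $H(\YY_{[k:n]}\mid G_0)-J_k(k,0)=H(\YY_{[k:n]}\mid G_0,C_k)$ gives \eqref{eq:stair}.

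\begin{thebibliography}{9}
\bibitem{MAN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, pp.~2856--2867, 2014.
\bibitem{RPKP} V.~Ravindrakumar, P.~Panda, N.~Karamchandani, and V.~M. Prabhakaran, ``Private coded caching,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~13, no.~3, pp.~685--694, 2018.
\bibitem{FLK1} H.~Fang, N.~Liu, and W.~Kang, ``Characterizing the optimal memory-rate tradeoff in secure coded caching for small buffer or small rate,'' arXiv:2504.19601, 2025.
\bibitem{FLK2} H.~Fang, N.~Liu, and W.~Kang, ``Order-optimal coded caching with file and demand privacy,'' arXiv:2610.06998, 2026.
\bibitem{FLK3} H.~Fang, N.~Liu, and W.~Kang, ``The exact memory-rate tradeoff for three-user secure coded caching,'' arXiv:2611.06311, 2026.
\bibitem{YMA} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, pp.~647--663, 2019.
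\bibitem{Tian} C.~Tian, ``Symmetry, outer bounds, and code constructions: A computer-aided investigation on the fundamental limits of caching,'' \emph{Entropy}, vol.~20, no.~8, art.~603, 2018.
\bibitem{Han} T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Inf. Control}, vol.~36, no.~2, pp.~133--156, 1978.
\end{thebibliography}

\end{document}
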